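\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{firstdef}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\title{Integer block forms for all $\Sy_n$-invariant incidence relations}
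\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\ge 3k-1$, Ducey, Engelthaler, Gathje, Jones, Pfaff and Plute reduced the Smith group of an intersection matrix of $k$-subsets of an $n$-set to the Smith groups of $k+1$ small blocks, with multiplicities $\binom ns-2\binom n{s-1}+\binom n{s-2}$. We prove a reduction with the same multiplicities for every $\Sy_n$-invariant integer matrix whose rows and columns are indexed by structures on at most $k$ points, such as tuples, flags, matchings or copies of a hypergraph. The sizes of the blocks do not depend on $n$, and their entries are integer-valued polynomials in $n$. With negative multiplicities read as cancellation, the formula holds for $n\ge 2k-1$ and fails for $k\le n\le 2k-2$. For $n\ge 2k$, one unimodular change of basis works for all matrices at once. No cancellation is needed once $n\ge 2k+\frac12(\sqrt{8k+1}-3)$. An appendix proves the conjecture of the same authors on super-standard subsets.
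\end{abstract}

\maketitle

\section{Introduction}

The \textbf{Smith group} $S(B)$ of an integer matrix $B$ with $c$ columns is the quotient of $\Z^c$ by the span of the rows. Two matrices are \textbf{integrally equivalent} if one is obtained from the other by multiplying on both sides by unimodular matrices. For matrices of the same size, this happens exactly when the Smith groups are isomorphic. The Smith group determines the rank in every characteristic. For the Laplacian of a graph, its torsion subgroup is the critical group.

Wilson \cite{wilson} found the Smith groups of the inclusion matrices of subsets, and Bier \cite{bier} gave explicit bases that diagonalize them. Wilson and Wong \cite{ww} treated further incidence matrices, coming from hypergraphs. Ducey, Engelthaler, Gathje, Jones, Pfaff and Plute \cite{source} considered all integer matrices indexed by subsets of sizes $k_r\le k_c=k$ of $[n]=\{1,\dots,n\}$ whose entries depend only on the size of the intersection. Their main theorem says that for $n\ge 3k-1$ such a matrix is equivalent to a direct sum of small blocks $\M_s$, in which $\M_s$ occurs
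\[
m_s=m_s(n)=\binom ns-2\binom n{s-1}+\binom n{s-2}
\]
times. We show that this theorem is not special to subsets, and we find the exact range of $n$ in which it holds.

\begin{firstdef}
For a subgroup $H\le\Sy_j$, let $\Omega_n(j,H)$ be the set of $H$-orbits of injections $[j]\to[n]$. A \textbf{configuration set of degree at most $k$} is a finite disjoint union of sets $\Omega_n(j,H)$ with $j\le k$. An \textbf{invariant matrix of degree at most $k$} is an integer matrix $B$, with rows and columns indexed by two such sets, such that $B(gx,gy)=B(x,y)$ for all $g\in\Sy_n$.
\end{firstdef}

The case $H=\Sy_j$ gives subsets, $H=1$ gives tuples, and Young subgroups give flags of subsets. The automorphism group of a hypergraph on $[j]$ gives the copies of that hypergraph in $[n]$. Ramos, Speyer and White \cite{rsw} showed that every finitely generated FI-set is a configuration set for large $n$. They also showed that, over a field of characteristic zero and for large $n$, its invariant relations split into blocks of bounded size with entries polynomial in $n$. Such a splitting gives eigenvalues, but not Smith groups.

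Our main result, Theorem~\ref{t:main}, attaches to each invariant matrix $B$ of degree at most $k$ integer matrices $\M_0(B),\dots,\M_k(B)$ such that
\begin{equation}\label{e:intro}
S(B)\ \cong\ \bigoplus_{s=0}^k S(\M_s(B))^{m_s}\qquad\text{for all } n\ge 2k-1 .
\end{equation}
A summand with a negative exponent is to be moved to the left side. An orbit $\Omega_n(j,H)$ contributes $\binom nj[\Sy_j:H]$ rows or columns to $B$. It contributes only $(j-s+1)[\Sy_j:H]$ to $\M_s(B)$, and none if $j<s$. No prime is excluded, even those dividing the orders of the groups $H$. The bound $2k-1$ is best possible. For $n\ge 2k$ the change of basis does not depend on $B$, so square matrices are described up to integral similarity. For subsets, the $\M_s(B)$ are exactly the blocks of \cite{source}. In general we do not have a closed formula for them. They come from a recursion that is carried out once for each $k$ and then serves for all $n$ and all $B$.

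The proof has three steps. In Section~\ref{s:systems} we write every invariant matrix in terms of up and down operators on tuples. In Section~\ref{s:unique} we show that a system of such operators has essentially one well-behaved extension of a given rank to the next level. In Section~\ref{s:small} we build small systems from shuffles of words and compare them with the system of tuples. Section~\ref{s:examples} treats subsets, ordered pairs and the dependence on $n$.

\section{First step: Up and down operators generate the invariant matrices}\label{s:systems}

Matrices act on column vectors. The ring $R$ is $\Z$ or the ring $\Z_p$ of $p$-adic integers, and is $\Z$ unless we say otherwise. A lattice is a free $R$-module of finite rank.

\begin{definition}
A \textbf{system} $X$ of \textbf{height} $k$ and \textbf{parameter} $n\in\Z$ consists of a lattice $X(I)$ for each finite set $I$ with $|I|\le k$, functorial in bijections, and of maps
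\[
u_i\colon X(I\sm i)\to X(I),\qquad d_i\colon X(I)\to X(I\sm i)\qquad(i\in I)
\]
that are compatible with bijections. For distinct $i,j\in I$ we require
\begin{align}
u_iu_j&=u_ju_i,\qquad d_id_j=d_jd_i, \label{e:r1}\\
d_iu_i&=n-|I|+1 &&\text{on } X(I\sm i), \label{e:r2}\\
d_ju_i&=u_id_j-\tau_{j\to i} &&\text{on } X(I\sm i), \label{e:r3}
\end{align}
where $\tau_{j\to i}$ is induced by renaming $j$ as $i$. A morphism of systems is a family of linear maps commuting with bijections and with all $u_i$ and $d_i$.
\end{definition}

These relations are a form of the multiplication rule in the partition algebra.

\begin{example}
For $n\ge0$, let $V_n(I)$ have as basis the injections $I\to[n]$. Let $d_i$ restrict an injection to $I\sm i$. Let $u_i$ be the transpose of $d_i$, which sends an injection to the sum of its extensions. Relations \eqref{e:r1} and \eqref{e:r2} are clear. Relation \eqref{e:r3} holds because $u_id_jy$ has one more term than $d_ju_iy$, namely the one in which $i$ takes the value $y(j)$. The $\Z\Sy_j$-module $V_n([j])$ is free of rank $\binom nj$.
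\end{example}

Write $u_A=\prod_{i\in A}u_i$ and $d_A=\prod_{i\in A}d_i$. A \textbf{pattern} from $J$ to $I$ is a bijection $\phi\colon J'\to I'$ with $J'\subseteq J$ and $I'\subseteq I$. In any system we define maps $X(J)\to X(I)$ by
\[
W_\phi=u_{I\sm I'}\,\phi_*\,d_{J\sm J'},\qquad
A_\phi=\sum_{\psi\supseteq\phi}(-1)^{|\psi|-|\phi|}W_\psi .
\]
Two injections $x\colon I\to[n]$ and $y\colon J\to[n]$ determine the pattern $x^{-1}y$, which classifies the $\Sy_n$-orbit of $(x,y)$. In $V_n$, the map $W_\phi$ is the incidence matrix of the relation $x^{-1}y\supseteq\phi$. By inclusion-exclusion, $A_\phi$ is the incidence matrix of $x^{-1}y=\phi$.

\begin{lemma}\label{l:transfer}
Let $n\ge 2k$. Every linear relation among composites of bijections and maps $u_i,d_i$ that holds in $V_n$ at height $k$ holds in each system of height $k$ and parameter $n$.
\end{lemma}

\begin{proof}
Use \eqref{e:r2} and \eqref{e:r3} to move every $d$ to the right of every $u$. This expresses each composite as a combination of the $W_\phi$, with coefficients that do not depend on the system. Since $n\ge2k$, every pattern has the form $x^{-1}y$. So in $V_n$ the $A_\phi$, and hence the $W_\phi$, are linearly independent.
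\end{proof}

An invariant matrix $B$ with rows $\Omega_n(i,H)$ and columns $\Omega_n(j,H')$ has entries $b(x^{-1}y)$, where $b$ is an integer function on patterns with $b(h\phi h')=b(\phi)$ for $h\in H$ and $h'\in H'$. We call $b$ a \textbf{symbol} of $B$. It is unique if $n\ge i+j$, and otherwise we fix any choice. A symbol defines a matrix for every $n$.

\begin{definition}
For a system $X$, let $B_X\colon X([j])^{H'}\to\Q\otimes X([i])^H$ be the restriction of
\begin{equation}\label{e:bx}
\frac1{|H'|}\sum_\phi b(\phi)A_\phi
\end{equation}
to the $H'$-fixed vectors. For a configuration set $\Omega$, put $X[\Omega]=\bigoplus X([j])^H$, with one summand for each orbit. If $B$ has rows $\Omega$ and columns $\Omega'$, define $B_X\colon X[\Omega']\to\Q\otimes X[\Omega]$ one pair of orbits at a time.
\end{definition}

\begin{lemma}\label{l:bx}
Morphisms of systems commute with the maps $B_X$. In the bases of orbit sums, the matrix of $B_{V_n}$ is $B$. If $n\ge 2k$, then $(BB')_X=B_XB'_X$ for matrices of degree at most $k$.
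\end{lemma}

\begin{proof}
The first claim is clear from \eqref{e:bx}. In $V_n$, the operator \eqref{e:bx} sends $y$ to $|H'|^{-1}\sum_x b(x^{-1}y)\,x$. It is therefore the average over $H'$ followed by $B$. This proves the second claim. It also shows that the operators \eqref{e:bx} multiply as the matrices do when $X=V_n$, and Lemma~\ref{l:transfer} carries this over to every $X$.
\end{proof}

\section{Second step: A good extension is determined by its rank}\label{s:unique}

\subsection{Origins of the method}

The proof in \cite{source} rests on Bier's basis of standard subsets. We use no such basis, and instead build an isomorphism one level at a time. The lattices $L$ and $N$ below are the latching and matching objects from the theory of Reedy categories; see \cite{bm}. The uniqueness argument is modeled on the fact that tilting modules are determined by their characters \cite{ringel,donkin}. Lemma~\ref{l:vgood} is an ordered analogue of the existence theorem for integral designs \cite{gj,wilson73}. The primes dividing $k!$ are handled by a theorem of Rhoades \cite{rhoades}, which is closely related to integral Schur--Weyl duality for partition algebras \cite{bdm}.

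\subsection{Extensions as factorizations}

Fix $k\ge1$, and put $I=[k]$ and $G=\Sy_k$. Let $X$ be a system of height $k-1$ and parameter $n$. Write $[y]_i$ for the vector $y$ placed in summand $i$ of $\bigoplus_{i\in I}X(I\sm i)$. We define two $G$-lattices.
\begin{itemize}
\item $N(X)$ consists of the families $(y_i)\in\bigoplus_iX(I\sm i)$ with $d_jy_i=d_iy_j$ for all $i\ne j$.
\item $L(X)$ is the quotient of $\bigoplus_iX(I\sm i)$ by all $[u_jz]_i-[u_iz]_j$ with $z\in X(I\sm\{i,j\})$, taken modulo torsion.
\end{itemize}
Both constructions are additive and functorial, and they commute with extension of scalars to $\Z_p$. The first uses only the commuting maps $d_i$, and the second only the $u_i$. The dual $L(X)^*$ is the lattice $N$ formed from the duals $X(J)^*$ and the transposes $u_i^*$.

Define $\theta_{ji}\colon X(I\sm i)\to X(I\sm j)$ by $\theta_{ii}=n-k+1$ and $\theta_{ji}=u_id_j-\tau_{j\to i}$ for $j\neq i$.

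\begin{lemma}\label{l:theta}
The maps $\theta_{ji}$ induce a $G$-map $\theta\colon L(X)\to N(X)$, natural in $X$. Extending $X$ to height $k$ amounts to factoring $\theta$ through a $G$-lattice $P=X(I)$:
\begin{equation}\label{e:fact}
L(X)\xrightarrow{\ \iota\ }P\xrightarrow{\ \pi\ }N(X),\qquad \iota[y]_i=u_iy,\quad \pi x=(d_ix)_i .
\end{equation}
\end{lemma}

\begin{proof}
We need $d_l\theta_{ji}=d_j\theta_{li}$ for $j\ne l$, and $\theta_{ji}u_l=\theta_{jl}u_i$ for $i\ne l$. For distinct $i,j,l$, the relations at height $k-1$ give
\begin{align*}
d_l\theta_{ji}&=u_id_ld_j-\tau_{l\to i}d_j-\tau_{j\to i}d_l,\\
\theta_{ji}u_l&=u_iu_ld_j-u_i\tau_{j\to l}-u_l\tau_{j\to i},
\end{align*}
and these expressions have the required symmetries. The remaining cases are
\[
d_i\theta_{ji}=(n-k+2)d_j-d_j=d_j\theta_{ii},\qquad
\theta_{li}u_l=(n-k+2)u_i-u_i=\theta_{ll}u_i .
\]
For the last statement, relation \eqref{e:r1} for the set $I$ says that $\iota$ and $\pi$ are well defined. Relations \eqref{e:r2} and \eqref{e:r3} say that $\pi\iota=\theta$.
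\end{proof}

\begin{definition}
The extension \eqref{e:fact} is \textbf{good} if $P$ is a free $RG$-module and both $\pi$ and $\iota^*$ are surjective. The condition on $\iota^*$ says that $\iota$ is injective with torsion-free cokernel.
\end{definition}

The following test applies to any family of commuting maps $d_i$.

\begin{lemma}\label{l:test}
Suppose that for each $m\in I$, every $y\in X(I\sm m)$ killed by $d_1,\dots,d_{m-1}$ equals $d_m\tilde y$ for some $\tilde y\in X(I)$ killed by $d_1,\dots,d_{m-1}$. Then $\pi$ is surjective.
\end{lemma}

\begin{proof}
Let $(y_i)\in N(X)$ have $y_1=\dots=y_{m-1}=0$. Then $d_iy_m=d_my_i=0$ for $i<m$. Subtracting $\pi\tilde y_m$ makes the first $m$ components zero. Do this for $m=1,\dots,k$.
\end{proof}

\begin{lemma}\label{l:vgood}
If $n\ge2k-1$, then $V_n$ at height $k$ is a good extension of $V_n$ at height $k-1$.
\end{lemma}

\begin{proof}
Since $u_i^*=d_i$, it is enough to show that $\pi$ is surjective. For $A\subseteq J$, let $K_A(J,n)\subseteq V_n(J)$ be the common kernel of the $d_a$ with $a\in A$. Say that a vector \emph{uses} a point of $[n]$ if some injection in its support takes that value. If $z$ does not use $c$, write $z[j\mapsto c]$ for the result of extending each of its injections by $j\mapsto c$.

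We claim that $K_A(J,n)$ is spanned over $\Z$ by vectors using at most $2|J|$ points. We argue by induction on $n$, and may assume that $n>2|J|>0$. Write $y\in K_A(J,n)$ as
\[
y=y_0+\sum_{j\in J}y_j[j\mapsto n],\qquad y_0\in V_{n-1}(J),\quad y_j\in V_{n-1}(J\sm j).
\]
For $a\in A\sm j$, the part of $d_ay$ in which $j\mapsto n$ is $(d_ay_j)[j\mapsto n]$. Hence $y_j\in K_{A\sm j}(J\sm j,n-1)$. By induction, $y_j$ is a sum of vectors $z$ of that group, each using at most $2|J|-2$ points. For each $z$ choose an unused point $c<n$. Then $z[j\mapsto n]-z[j\mapsto c]$ lies in $K_A(J,n)$ and uses at most $2|J|$ points. Subtracting all these vectors from $y$ leaves an element of $K_A(J,n-1)$, and the claim follows.

Now take $J=I\sm m$ and $A=[m-1]$. A vector $y\in K_A(J,n)$ using at most $2k-2$ points misses some $c\in[n]$. So $\tilde y=y[m\mapsto c]$ is as required in Lemma~\ref{l:test}.
\end{proof}

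\subsection{The obstruction group}

For $G$-lattices $L$ and $N$, consider the Tate cohomology group
\[
\Ob(L,N)=\widehat H^{-1}(G,\Hom_R(L,N)).
\]
It is finite and additive in each variable. Extending scalars from $\Z$ to $\Z_p$ replaces it by its $p$-part.

Suppose that $(P,\iota,\pi)$ and $(P',\iota',\pi')$ are good factorizations of a map $L\to N$. Put $C=\coker\iota$ and $K'=\ker\pi'$. Then
\begin{equation}\label{e:shift}
\Ext^1_{RG}(C,K')=H^1(G,\Hom_R(C,K'))\cong\widehat H^0(G,\Hom_R(C,N))\cong\Ob(L,N).
\end{equation}
Here we shift dimension along $0\to K'\to P'\to N\to0$ and $0\to L\to P\to C\to0$. Both sequences split over $R$, and $\Hom_R(C,P')$ and $\Hom_R(P,N)$ are free $RG$-modules.

\begin{theorem}[Rhoades \cite{rhoades}]\label{t:rhoades}
Let $F$ be any field. Let $\mathcal I_n\subseteq F[x_{ab}:a,b\in[n]]$ be the ideal generated by all row sums, all column sums, and all products of two variables, equal or not, from one row or one column. The part of degree $k$ of the quotient by $\mathcal I_n$ has dimension equal to the number of permutations of $[n]$ whose longest increasing subsequence has length $n-k$.
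\end{theorem}

\begin{lemma}\label{l:vanish}
If $n\ge 2k-1$, then $\Ob(L(V_n),N(V_n))=0$.
\end{lemma}

\begin{proof}
Let $P=V_n(I)$ and $C=\coker\iota$. Since $d_i=u_i^*$, we have $\ker\pi\cong C^*$. By Lemma~\ref{l:vgood} and \eqref{e:shift}, the group in question is $H^1(G,T^*)$ with $T=C\otimes C$. This is the cokernel of $\Hom(T_G,\Q)\to\Hom(T_G,\Q/\Z)$, where $T_G$ denotes the coinvariants. So it is enough to show that $T_G$ is torsion-free.

The map $y\otimes z\mapsto\prod_ix_{y(i)z(i)}$ identifies $(P\otimes P)_G$ with the part of degree $k$ of $\Z[x_{ab}]$ modulo the products in Theorem~\ref{t:rhoades}. It sends $u_iy\otimes z$ to $\prod_{j\ne i}x_{y(j)z(j)}$ times the sum of column $z(i)$. A monomial times the sum of a column that it already meets is zero. Thus the vectors $u_iy\otimes z$ span exactly the multiples of the column sums in degree $k$. In the same way, the vectors $y\otimes u_iz$ span the multiples of the row sums. By Theorem~\ref{t:rhoades}, the dimension of $T_G\otimes F$ does not depend on the field $F$. Hence $T_G$ is torsion-free.
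\end{proof}

\subsection{Uniqueness}

Let $Z$ be the system of height $k$ with $Z(I)=\Z G$ that vanishes on smaller sets. It is a system for every parameter.

\begin{proposition}\label{p:unique}
Let $Y$ and $Y'$ be good extensions of the same system $X$, with $Y(I)$ and $Y'(I)$ of equal rank. Assume that $\Ob(L(X),N(X))=0$.
\begin{enumerate}
\item[(a)] If $R=\Z_p$, there is an isomorphism $Y\cong Y'$ extending the identity of $X$.
\item[(b)] If $R=\Z$, then $Y\oplus Z^a\cong Y'\oplus Z^a$ for some $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use the notation of \eqref{e:shift}, with $P=Y(I)$ and $P'=Y'(I)$. Call a $G$-map $f\colon P\to P'$ \emph{compatible} if $f\iota=\iota'$ and $\pi'f=\pi$. These are the morphisms extending the identity of $X$.

Since $P$ is free, there is an $f_0$ with $\pi'f_0=\pi$. The map $\iota'-f_0\iota$ takes values in $K'$. By \eqref{e:shift} it extends along $\iota$ to a $G$-map $f_1\colon P\to K'$, and $f=f_0+f_1$ is compatible. The compatible maps thus form a coset of $\Hom_G(C,K')$. By symmetry there is also a compatible $g\colon P'\to P$.

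(a) The limits $e=\lim_r(gf)^{r!}$ and $e'=\lim_r(fg)^{r!}$ exist and are idempotent, and $f$ restricts to an isomorphism $eP\to e'P'$. Moreover $e\iota=\iota$, $\pi e=\pi$ and $\pi'e'=\pi'$. As $P\cong P'$, the Krull--Schmidt theorem gives a $G$-isomorphism $h\colon(1-e)P\to(1-e')P'$. Then $fe+h(1-e)$ is a compatible isomorphism.

(b) Part (a) gives a compatible isomorphism over $\Z_p$ for each prime $p$ dividing $|G|$. By the coset description and the Chinese remainder theorem, we may choose $f$ and $g$ congruent modulo $|G|$ to these isomorphisms and their inverses. Then $1-gf=|G|h$, where $h$ is a $G$-endomorphism of $P$ with $h\iota=0$ and $\pi h=0$. Let $Q=\Z G\otimes_\Z C$, with $G$ acting on the first factor only. Define $G$-maps
\[
f'\colon P\to Q,\quad x\mapsto\sum_{\sigma\in G}\sigma\otimes\sigma^{-1}\bar x,
\qquad
g'\colon Q\to P,\quad \sigma\otimes\bar x\mapsto\sigma hx .
\]
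Then $f'\iota=0$, $\pi g'=0$ and $gf+g'f'=1$. So $Y'\oplus Z^c\cong Y\oplus Z'$ for some system $Z'$, where $c$ is the rank of $C$. Comparing ranks shows that $Z'$ vanishes on sets of size less than $k$. If $P\cong(\Z G)^r$, then evaluating at $I$ gives $Z'\oplus Z^r\cong Z^{c+r}$. Adding $Z^r$ to both sides proves the claim with $a=c+r$.
\end{proof}

\section{Third step: Small systems of words replace the system of tuples}\label{s:small}

\begin{definition}
For $s\ge0$, let $X^s(I)$ be the free abelian group on the triples of words $(\gamma|\beta|\alpha)$ that together contain each element of $I$ exactly once, with $\gamma$ of length $s$. The \textbf{weight} of a triple is the length of $\beta$. Let $u_i$ send a triple to the sum of all ways of inserting $i$ into $\alpha$. Let $\partial_i$ delete $i$ if it lies in $\beta$, and give $0$ otherwise.
\end{definition}

For $j\ge s$, the $\Z\Sy_j$-module $X^s([j])$ is free of rank $j-s+1$, and for $j<s$ it is zero. Since $\sum_sm_st^s=(1+t)^n(1-t)^2$, we have
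\begin{equation}\label{e:ranks}
\sum_{s=0}^j(j-s+1)\,m_s=\binom nj .
\end{equation}
The $u_i$ commute with each other and preserve weight. The $\partial_i$ commute with each other and lower weight by one. They do not form a system, because $\partial_iu_i=0$ and $\partial_ju_i=u_i\partial_j$. A unitriangular change of basis repairs this.

\begin{theorem}\label{t:small}
There are automorphisms $E_I(n)$ of $X^s(I)$, for all $s$, all $I$ and all $n\in\Z$, that are compatible with bijections and have the following properties.
\begin{enumerate}
\item[(a)] $E_I(n)-1$ strictly raises weight, and its entries are integer-valued polynomials in $n$.
\item[(b)] The maps $u_i$ and $d_i=E_{I\sm i}(n)^{-1}\partial_iE_I(n)$ form a system $X^s_n$ with parameter $n$.
\end{enumerate}
For any such choice, any $k$, and any $n\ge\max(2k-1,0)$, the systems of height $k$
\begin{equation}\label{e:yy}
Y=V_n\oplus\bigoplus_{s\le k,\ m_s<0}(X^s_n)^{-m_s},\qquad
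Y'=\bigoplus_{s\le k,\ m_s>0}(X^s_n)^{m_s}
\end{equation}
are isomorphic over $\Z_p$ for every prime $p$.
\end{theorem}

\begin{proof}
We use induction on $k$, constructing $E_I$ for $|I|=k$ and then proving the last statement for $k$. For $k=0$, take $E_\emptyset=1$; both systems in \eqref{e:yy} are $\Z$.

Let $k\ge1$, $I=[k]$ and $G=\Sy_k$. Choose $n_0\ge 2k$ such that $m_0,\dots,m_k>0$ for all $n\ge n_0$. The induction hypothesis gives the following.
\begin{itemize}
\item[$(*)$] For $n\ge n_0$, at height $k-1$ and over each $\Z_p$, every $X^s_n$ is a direct summand of $V_n$.
\end{itemize}

\emph{The equation for $E_I$.} Fix $s$. The lattice $L^s=L(X^s_n)$ does not depend on $n$, and it is graded by weight. Let $N^s$ be the lattice $N$ formed with the maps $\partial_i$. Grade it by giving weight $w$ to a family whose components have weight $w-1$. Then
\[
\iota\colon L^s\to X^s(I)\qquad\text{and}\qquad\pi_0=(\partial_i)_i\colon X^s(I)\to N^s
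\]
preserve weight. By Lemma~\ref{l:test}, $\pi_0$ is surjective: we obtain $\tilde y$ from $y$ by appending the letter $m$ to $\beta$. The transpose $u_i^*$ deletes $i$ from $\alpha$, so the same argument shows that $\iota^*$ is surjective.

The maps $E_{I\sm j}(n)$ give an isomorphism $\epsilon(n)\colon N(X^s_n)\to N^s$. Let $\theta(n)$ be the map of Lemma~\ref{l:theta} for $X^s_n$, and put
\[
\eta(n)=\epsilon(n)\theta(n)-\pi_0\iota\ \in\ \Hom_G(L^s,N^s).
\]
This is a polynomial function of $n$, because the matrices $E$ already constructed are unitriangular with polynomial entries. By (a), $d_j-\partial_j$ does not lower weight. Hence no component $E_{I\sm j}(n)\theta_{ji}-\partial_ju_i$ lowers weight. With our grading of $N^s$, this says that $\eta(n)$ strictly raises weight.

Let $\Psi$ be the group of $G$-endomorphisms of $X^s(I)$ that strictly raise weight. By Lemma~\ref{l:theta}, the map $E_I(n)=1+\psi(n)$ with $\psi(n)\in\Psi$ satisfies (b) exactly when
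\begin{equation}\label{e:solve}
\pi_0\,\psi(n)\,\iota=\eta(n).
\end{equation}

\emph{Solving the equation.} Let $n\ge n_0$ and work over $\Z_p$. The map $\theta$ of $V_n$ factors through the free module $F=V_n(I)\otimes\Z_p$. By $(*)$ and naturality, $\epsilon(n)\theta(n)=ba$ for some $G$-maps $a\colon L^s\to F$ and $b\colon F\to N^s$. Since $F$ and $F^*$ are free, $b$ lifts along the surjection $\pi_0$ and $a^*$ lifts along the surjection $\iota^*$. Thus $\epsilon(n)\theta(n)=\pi_0\chi\iota$ for some $G$-endomorphism $\chi$. The part of $\chi$ that strictly raises weight solves \eqref{e:solve} over $\Z_p$.

As this holds for every $p$, the map $\eta(n)$ lies in the subgroup $\pi_0\Psi\iota$ for all $n\ge n_0$. This subgroup does not depend on $n$. Write $\eta(n)=\sum_r\binom{n-n_0}r\eta_r$. Each $\eta_r$ is an integer combination of $\eta(n_0),\dots,\eta(n_0+r)$, so $\eta_r=\pi_0\psi_r\iota$ with $\psi_r\in\Psi$. Then $\psi(n)=\sum_r\binom{n-n_0}r\psi_r$ solves \eqref{e:solve} for every integer $n$. This gives (a) and (b) at height $k$.

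\emph{Comparing $Y$ and $Y'$.} Each $X^s_n$ is a good extension, since $\pi=\epsilon(n)^{-1}\pi_0E_I(n)$ is surjective. By $(*)$, over each $\Z_p$ the lattices $L^s$ and $N^{s'}$ are direct summands of $L(V_{n_0})$ and $N(V_{n_0})$. Lemma~\ref{l:vanish} therefore gives $\Ob(L^s,N^{s'})=0$ for all $s$ and $s'$. It follows that
\begin{equation}\label{e:obzero}
\Ob(L(Y'),N(Y'))=0\qquad\text{for every } n .
\end{equation}
Now let $n\ge 2k-1$. By induction we may identify $Y$ and $Y'$ at height $k-1$ over $\Z_p$. Both are good extensions, where for $Y$ we use Lemma~\ref{l:vgood}. They have equal rank by \eqref{e:ranks}. Proposition~\ref{p:unique}(a) completes the induction.
\end{proof}

\begin{remark}\label{r:choice}
The construction is effective, since \eqref{e:solve} is an integer linear system whose size does not depend on $n$. One may also specify the $d_i$ directly. Suppose that they define a system, that their entries are integer-valued polynomials, and that $d_i-\partial_i$ does not lower weight. Then they come from maps $E_I$ as in the theorem. Indeed, inductively $\epsilon\pi-\pi_0$ strictly raises weight, and it lifts along $\pi_0$ because $X^s(I)$ is free.
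\end{remark}

To pass from $\Z_p$ to $\Z$ we use Jacobinski's cancellation theorem \cite{jac}; see also \cite[\S51]{cr}. It concerns lattices over a $\Z$-order $\Lambda$ in a semisimple $\Q$-algebra. Suppose that $Y\oplus T\cong Y'\oplus T$ and that $T$ is a direct summand of a power of $Y$. If no simple factor of $\End_{\Q\Lambda}(\Q Y)$ is a totally definite quaternion algebra, then $Y\cong Y'$.

\begin{proposition}\label{p:global}
If $n\ge2k$, then the systems \eqref{e:yy} are isomorphic over $\Z$.
\end{proposition}

\begin{proof}
The case $k=0$ is trivial. By induction on $k$, \eqref{e:obzero} and Proposition~\ref{p:unique}(b), we have $Y\oplus Z^a\cong Y'\oplus Z^a$. Let $\Lambda=\End_{\Sy_n}(\bigoplus_{j\le k}V_n([j]))$, which is spanned by the $W_\phi$. By Lemma~\ref{l:transfer}, each system $X$ gives a $\Lambda$-lattice $\bigoplus_jX([j])$, and morphisms of systems are the same as $\Lambda$-maps. Since $\Q$ is a splitting field for $\Sy_n$, the algebra $\Q\Lambda$ is a product of matrix algebras over $\Q$. The same is then true of the endomorphism algebra of any finite-dimensional $\Q\Lambda$-module. So we may cancel $Z^a$ as soon as $Z$ is a summand of $Y$ or of $Y'$.

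At height $k$ we have $Z=X^k_n$, which settles the case $m_k\ne0$.

If $n\ge2k+1$, then $Z$ is a summand of $V_n$. To see this, view $V_n([k])$ inside $(\Z^n)^{\otimes k}$ and put
\[
v=\bigotimes_{i=1}^k(e_{2i}-e_{2i-1}),\qquad w=\bigotimes_{i=1}^k(e_{2i}-e_{2i+1}).
\]
Both vectors are killed by every $d_i$. The $i$th factor of $w$ has inner product $\delta_{i,j}+\delta_{i+1,j}$ with the $j$th factor of $v$. So $\langle w,\sigma v\rangle$ is $1$ for $\sigma=1$, and $0$ for all other $\sigma\in\Sy_k$. Hence $\sigma\mapsto\sigma v$ and $x\mapsto\sum_\sigma\langle\sigma w,x\rangle\sigma$ are morphisms $Z\to V_n\to Z$ whose composite is the identity.

There remains the case $n=2k$ with $m_k=0$. The identity
\begin{equation}\label{e:ms}
m_s=\binom{n+2}s\frac{(n+2-2s)^2-(n+2)}{(n+1)(n+2)}
\end{equation}
shows that then $k=1$ and $n=2$. Here $(\,|\,|1)\mapsto e_1+e_2$ and $(\,|1|\,)\mapsto e_1$ define an isomorphism $X^0_2\to V_2$.
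\end{proof}

\begin{definition}
For an invariant matrix $B$, let $\M_s(B)$ be the matrix of $B_{X^s_n}$ in the bases of orbit sums of triples.
\end{definition}

An orbit $\Omega_n(j,H)$ with $j\ge s$ contributes $(j-s+1)[\Sy_j:H]$ basis vectors. For a fixed symbol, the entries of $\M_s(B)$ are rational polynomials in $n$. They are integers for all large $n$, because $X^s_n$ is then a summand of $V_n$. Hence they are integer-valued polynomials. We allow matrices with no rows or no columns.

\begin{theorem}\label{t:main}
Let $k\ge1$ and $n\ge2k-1$. Let $B$ be an invariant matrix of degree at most $k$, with rows $\Omega$ and columns $\Omega'$. Form the block diagonal matrices
\[
B^-=B\oplus\bigoplus_{s\le k,\ m_s<0}\M_s(B)^{\oplus(-m_s)},\qquad
B^+=\bigoplus_{s\le k,\ m_s>0}\M_s(B)^{\oplus m_s}.
\]
\begin{enumerate}
\item[(a)] The matrices $B^-$ and $B^+$ are integrally equivalent. Thus \eqref{e:intro} holds, and it determines $S(B)$.
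\item[(b)] If $n\ge2k$, there are unimodular matrices $U_\Omega$, depending only on $n$, $k$ and $\Omega$, such that $U_\Omega B^-U_{\Omega'}^{-1}=B^+$ for every $B$. The maps $B\mapsto\M_s(B)$ preserve sums and products.
\item[(c)] All of $m_0,\dots,m_k$ are nonnegative if and only if $n\ge2k+\frac12(\sqrt{8k+1}-3)$. In that case $B^-=B$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:bx}, $B^-$ and $B^+$ are the matrices of $B_Y$ and $B_{Y'}$. By Theorem~\ref{t:small} they are equivalent over every $\Z_p$, so they have the same Smith normal form. Finitely generated abelian groups cancel from direct sums, and (a) follows.

For (b), let $U_\Omega\colon Y[\Omega]\to Y'[\Omega]$ be induced by the isomorphism of Proposition~\ref{p:global}, and apply Lemma~\ref{l:bx}.

For (c), the number $n+2-2s$ is positive and decreasing for $0\le s\le k$. By \eqref{e:ms}, the condition is therefore $(n+2-2k)^2\ge n+2$, which is the stated inequality.
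\end{proof}

\section{Examples and consequences}\label{s:examples}

\subsection{Subset intersection matrices}

Let $\A$ be the incidence matrix of $k_r$-subsets against $k_c$-subsets that meet in exactly $\ell$ points. Following \cite{source}, put
\[
c_v(j)=\binom{k_r-v}{\ell-v}\binom{n-k_r-j+v}{k_c-\ell-j+v},\qquad
f_i(j)=\sum_{v=0}^i(-1)^{i+v}\binom ivc_v(j).
\]

\begin{proposition}
If $k_r,k_c\le n/2$, then $\M_s(\A)$ has entries $\binom{j-s}{i-s}f_i(j)$ for $s\le i\le k_r$ and $s\le j\le k_c$.
\end{proposition}

\begin{proof}
Let $x_{a,b}$ be the sum of all triples on $[s+a+b]$ with $|\alpha|=a$ and $|\beta|=b$. Let $T_{i,j}$ be the incidence matrix of $i$-subsets against $j$-subsets, where incidence means that one contains the other. Take its symbol to be $1$ on patterns of size $\min(i,j)$ and $0$ on all others. For those patterns $A_\phi=W_\phi$.

If $i\ge j$, then \eqref{e:bx} shows that $T_{i,j}$ acts on fixed vectors as the sum of the $u_A$ over all $A\subseteq[i]$ of size $i-j$. So it sends $x_{0,j-s}$ to $x_{i-j,j-s}$. If $i\le j$, then it acts as $d_{[j]\sm[i]}/(j-i)!$. Triples with $\alpha$ empty have maximal weight, so the maps $E$ fix them and $d=\partial$ on them. Hence $T_{i,j}$ sends $x_{0,j-s}$ to $\binom{j-s}{i-s}x_{0,i-s}$.

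We now use the count from \cite{source}. The entry of $\A T_{k_c,j}$ at two sets meeting in $v$ points is $c_v(j)=\sum_i\binom vif_i(j)$. Thus
\[
\A\,T_{k_c,j}=\sum_{i\le\min(j,k_r)}f_i(j)\,T_{k_r,i}T_{i,j}.
\]
By Lemma~\ref{l:bx} we may apply both sides to $x_{0,j-s}$. We find that $\A$ sends $x_{k_c-j,j-s}$ to $\sum_i\binom{j-s}{i-s}f_i(j)\,x_{k_r-i,i-s}$.
\end{proof}

These are the blocks of \cite{source}, so Theorem~\ref{t:main} contains the main theorem of that paper. Replacing the row sets or the column sets by their complements, one can always arrange that $k_r,k_c\le n/2$. For subsets, therefore, no restriction on $n$ remains. The same example shows that the range of Theorem~\ref{t:main} is exact.

\begin{proposition}
If $k\le n\le2k-2$, then the conclusion of Theorem~\ref{t:main}(a) is false for $B=T_{k,k-1}$.
\end{proposition}

\begin{proof}
With the symbol above, $\M_s(B)$ sends $x_{a,b}$ to $(a+1)x_{a+1,b}$ for every $n$. So the columns of $B^+$ are linearly independent. Those of $B^-$ are not, since $\binom nk<\binom n{k-1}$.
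\end{proof}

\subsection{Ordered pairs}

Put $m=n-1$ and $t=\binom n2$. The formulas below, together with their relabelings, satisfy \eqref{e:r1}--\eqref{e:r3} at height $2$. By Remark~\ref{r:choice}, they give the blocks of every invariant matrix of degree at most $2$. For $s=0$ we omit the empty word $\gamma$, and set $d_1(1|\,)=(\,|\,)$, $d_1(\,|1)=n(\,|\,)$ and
\begin{align*}
d_2(\,|12)&=t(1|\,), & d_2(1|2)&=m(1|\,), & d_2(12|\,)&=(1|\,),\\
d_2(\,|21)&=m(\,|1)-t(1|\,), & d_2(2|1)&=(\,|1)-(1|\,), & d_2(21|\,)&=(1|\,).
\end{align*}
For $s=1$, the map $d_2$ sends $(1|\,|2)$, $(2|\,|1)$, $(1|2|\,)$, $(2|1|\,)$ to $m$, $-1$, $1$, $0$ times $(1|\,|\,)$, respectively. For $s=2$, all $u_i$ and $d_i$ vanish.

As an illustration, consider the \textbf{arrangement graph}. Its vertices are the ordered pairs of distinct points, and two pairs are adjacent when they differ in exactly one position.

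\begin{theorem}
For $n\ge4$, the critical group of this graph is
\[
\Z/2(n-2)\ \oplus\ \bigl(\Z/2(n-1)\bigr)^{n^2-4n+2}\ \oplus\ \bigl(\Z/2n(n-1)(n-2)\bigr)^{n-2}.
\]
\end{theorem}

\begin{proof}
The Laplacian is $2m-u_1d_1-u_2d_2$. Order the basis for $s=0$ as $(\,|12)$, $(\,|21)$, $(1|2)$, $(2|1)$, $(12|\,)$, $(21|\,)$. Then $\M_2=2mI_2$ and
\[
\M_0=\begin{bmatrix}
m&-m&-1&-1&0&0\\ -m&m&-1&-1&0&0\\ -t&t&m&1&-1&-1\\ t&-t&1&m&-1&-1\\ 0&0&0&0&2m&0\\ 0&0&0&0&0&2m
\end{bmatrix},\qquad
\M_1=\begin{bmatrix} m&1&-1&0\\ 1&m&0&-1\\ 0&0&2m&0\\ 0&0&0&2m\end{bmatrix}.
\]
The matrices are square, so we may read their columns as relations among generators $g_i$. In $\M_0$, columns $3$ and $5$ eliminate $g_2$ and $g_4$. With $e=g_3-mg_5$, the remaining relations are
\[
2(m-1)e=0,\qquad 2m(g_1-me-tg_5)=0,\qquad 2m(g_6-g_5)=0.
\]
So $S(\M_0)\cong\Z\oplus\Z/2(m-1)\oplus(\Z/2m)^2$. In $\M_1$, eliminating $g_1$ and $g_2$ gives $S(\M_1)\cong\Z/2m\oplus\Z/2m(m^2-1)$. Now apply \eqref{e:intro} with $m_0=1$, $m_1=n-2$ and $2m_2=n^2-5n+2$.
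\end{proof}

At the boundary $n=3=2k-1$, the middle exponent is $-1$. Cancelling $\Z/4$ from $\Z/2\oplus\Z/12$ leaves $\Z/6$. This is correct, since the graph is then a hexagon.

\subsection{Dependence on $n$}

Fix the pairs $(j,H)$ that describe the rows and columns, with $j\le k$. Fix also a symbol whose values are integer-valued polynomials in $n$, and let $B_n$ be the resulting matrices. This includes the adjacency and Laplacian matrices of any graph defined by a fixed set of patterns.

\begin{corollary}
Let $p$ be a prime and $e\ge0$. For all $n\ge2k-1$, the number of nonzero invariant factors of $B_n$ with $p$-adic valuation $e$ equals $\sum_{s=0}^k\nu_s(n)\,m_s(n)$. Here each $\nu_s$ is periodic, with period a power of $p$. For given $n$ and $p$, the number of values of $e$ that occur is bounded independently of $n$ and $p$.
\end{corollary}

\begin{proof}
Let $\nu_s(n)$ be the corresponding number for $\M_s(B_n)$. It depends only on this matrix modulo $p^{e+1}$. An integer-valued polynomial is periodic modulo $p^{e+1}$, with period a power of $p$. Theorem~\ref{t:main}(a) gives the formula. It also shows that every $e$ occurring for $B_n$ occurs for one of the blocks, whose sizes are fixed.
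\end{proof}

The case $e=0$ gives the $p$-rank. Periodicity of a related kind, for modular representations of $\Sy_n$ with $n$ large, was found by Harman \cite{harman}.

\appendix
\section{The super-standard conjecture}

A set $\beta=\{b_1<\dots<b_s\}\subseteq[n]$ is \textbf{standard} if $b_r\ge2r$ for all $r$. It is \textbf{super-standard} if in addition $b_r<n-2s+2r$ for all $r$. For $2j\le n$ there are $\mu_j=\binom nj-\binom n{j-1}$ standard $j$-sets. Let $\widetilde P_{i,j}$ be the inclusion matrix of super-standard sets of size at most $i$ against standard $j$-sets. The following statement is conjectured in the appendix of \cite{source}, where it is shown to make the change of basis of that paper explicit. The proof is independent of the preceding sections.

\begin{theorem}
For $0\le i,j\le\frac{n+1}3$, the matrix $\widetilde P_{i,j}$ has size $\mu_i\times\mu_j$ and full rank, and all its nonzero invariant factors are $1$. In particular, $\widetilde P_{j,j}$ is unimodular.
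\end{theorem}

\begin{proof}
A set $\beta$ is super-standard exactly when both $\beta$ and its reflection $\{n+1-b:b\in\beta\}$ are standard.

We first count these sets. Encode an $s$-set as a walk from $0$ to $h=n-2s$ that steps down at the elements of the set and up elsewhere. The set is super-standard exactly when the walk stays in $[0,h]$. By the reflection principle, the number of such walks is
\[
\sum_{r\in\Z}\left[\binom n{s+r(h+2)}-\binom n{s-1+r(h+2)}\right].
\]
For $n\ge3s-1$ only $r=0$ and $r=1$ contribute, and the sum is $m_s=\mu_s-\mu_{s-1}$. So $\widetilde P_{i,j}$ has $\mu_i$ rows.

Let $\chi_\beta$ be the indicator function of the $j$-sets containing $\beta$. Our hypothesis gives $2j\le n$. In this range Bier's theorem \cite{bier} says that the $\chi_\beta$, with $\beta$ standard and $|\beta|\le j$, form a $\Z$-basis of the integer functions on $j$-sets. By symmetry, so do the $\chi_\beta$ with $|\beta|\le j$ for which the reflection of $\beta$ is standard.

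Restrict this second basis to the standard $j$-sets. The restrictions span all integer functions on those sets. Every subset of a standard set is standard, so $\chi_\beta$ restricts to zero unless $\beta$ is super-standard. Hence the $\mu_j$ rows of $\widetilde P_{j,j}$ span $\Z^{\mu_j}$, and $\widetilde P_{j,j}$ is unimodular. For $i<j$, the matrix $\widetilde P_{i,j}$ consists of some of its rows. For $i>j$, it is $\widetilde P_{j,j}$ with zero rows added.
\end{proof}

\end{document}
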